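# A short proof of Carrasquel-Vera's theorem on rational sectional category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrasquel-Vera characterised the rational sectional category of a map with a homotopy retraction in terms of the powers of an ideal. His theorem contains the Félix–Halperin theorem and proves the Jessup–Murillo–Parent conjecture. We give a short, explicit proof based on Euler's identity and the Leibniz rule. One acyclic ideal gives both inequalities, along with the module and homology versions.

## 1. The theorem

Spaces are simply connected CW complexes of finite type. A cdga is a non-negatively graded commutative differential algebra over $\mathbb Q$. The *sectional category* $\operatorname{secat}(f)$ of $f\colon X\to Y$ is the least $m$ such that $Y$ is covered by $m+1$ open sets on each of which $f$ has a homotopy section.

Suppose that the rationalisation $f_0$ has a homotopy retraction. Then $f$ has an *s-model*, that is, a model
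$$\varphi\colon A=(B\otimes\Lambda W,d)\longrightarrow B,\qquad \varphi|_B=\mathrm{id},$$
in which $A$ is a relative Sullivan algebra over $B$. Thus $W=\bigoplus_{k\ge0}W_k$ lies in positive degrees and $dW_k\subset B\otimes\Lambda W_{<k}$. Fix any s-model, not necessarily minimal. Put $K=\ker\varphi$, and let $\rho_m\colon A\to A/K^{m+1}$ be the projection.

**Theorem 1** (Carrasquel-Vera [C2, Theorems 1 and 8]).

1. $\operatorname{secat}(f_0)$ is the least $m$ such that $\rho_m$ has a homotopy retraction.
2. $\operatorname{msecat}(f)$ is the least $m$ such that $\rho_m$ has a homotopy retraction of $A$-modules.
3. $\operatorname{Hsecat}(f)$ is the least $m$ such that $H(\rho_m)$ is injective.

The definitions are recalled in Section 2.

**Previous results.** The case $B=\mathbb Q$ of part 1 is the theorem of Félix and Halperin on rational Lusternik–Schnirelmann category [FH]. The case of the diagonal $X\to X\times X$, which computes rational topological complexity, was conjectured by Jessup, Murillo and Parent [JMP]. The upper bounds in Theorem 1 hold for every surjective model [C1, Proposition 12], and were recently extended to relative sectional category [DS].

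The difficult direction is the lower bound. To my knowledge, its only proof in this generality is that of [C2], which builds on ideas of Cornea [Co]. See [C3] for a survey.

**What is new.** The contribution of this paper is a simpler proof of all of Theorem 1. It yields the following more precise statement.

**Theorem 2.** Let $A\to\Gamma_m$ be the model of the $m$-th Ganea map of $f$ described in Section 2. For every $m\ge0$, the algebra $A/K^{m+1}$ is a retract of $\Gamma_m$ in the homotopy category of cdgas under $A$.

For $B=\mathbb Q$ this goes back to [FH]. In general, [C1] and [C2] construct morphisms in the two directions by separate arguments and do not identify their composite.

## 2. Standard background

The facts in this section hold for a model of any map. They are also the starting point of [C2].

**Retractions.** An *$A$-algebra* is a cdga $C$ with a morphism $A\to C$. Let $\operatorname{Ho}(A)$ be the category of $A$-algebras with the quasi-isomorphisms inverted. Consider three properties of $C$.

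- **(R1)** $A\to C$ has a *homotopy retraction*, meaning that a relative Sullivan model of it has a cdga retraction. Equivalently, there is a morphism $C\to A$ in $\operatorname{Ho}(A)$.
- **(R2)** $A\to C$ has a homotopy retraction of $A$-modules. Equivalently, it has a left inverse in the derived category of $A$-modules.
- **(R3)** $H(A)\to H(C)$ is injective.

If there is a morphism $C\to C'$ in $\operatorname{Ho}(A)$, then each of these properties passes from $C'$ to $C$, by composition.

**Joins.** The Ganea maps are defined by $G_0(f)=f$ and by taking $G_m(f)$ to be the join of $G_{m-1}(f)$ with $f$. The join is the homotopy pushout of the two projections from the homotopy pullback over $Y$. Schwarz's theorem says that $\operatorname{secat}(f)\le m$ if and only if $G_m(f)$ has a homotopy section [S], [FGKV, Theorem 2.2].

Let $A\to P\xrightarrow{\simeq}B$ be any relative Sullivan model of $\varphi$. We allow $P$ to have generators of degree $0$. The map $A\to P$ is then still a cofibration [BG], and $P$ is still a semifree $A$-module. For an $A$-algebra $C$, put
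$$J(C)=\text{the homotopy pullback of }\ \ C\longrightarrow C\otimes_AP\longleftarrow P .$$
The functor $J$ preserves quasi-isomorphisms, so it acts on $\operatorname{Ho}(A)$. There it is independent of $P$ up to isomorphism. If one of the two arrows is surjective, the ordinary pullback computes $J(C)$.

Sullivan models turn homotopy pullbacks over $Y$ into derived tensor products over $A$, and homotopy pushouts into homotopy pullbacks [FHT, §15(c) and Proposition 13.5]. Hence the Ganea maps are modelled by the $A$-algebras
$$\Gamma_0=B,\qquad \Gamma_m=J(\Gamma_{m-1}).$$
The rational form of Schwarz's theorem says that $\operatorname{secat}(f_0)$ is the least $m$ for which $\Gamma_m$ satisfies (R1); see [Fa] and [C1, §1]. By definition, $\operatorname{msecat}(f)$ and $\operatorname{Hsecat}(f)$ are the least $m$ for which $\Gamma_m$ satisfies (R2) and (R3) respectively. These two invariants are the same for $f$ and $f_0$.

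## 3. A contraction that loses one power of $K$

Replacing each generator $w$ by $w-\varphi(w)$, we may assume that $\varphi(W)=0$. Then $K$ is the ideal generated by $W$, and
$$dW_k\subset B\otimes\Lambda^{\ge1}W_{<k}.$$
Let $\overline W$ be a copy of $W$ with $|\bar w|=|w|-1$.

**Lemma.** The morphism $\varphi$ has a relative Sullivan model $\varepsilon\colon P=A\otimes\Lambda\overline W\to B$, with $\varepsilon(\overline W)=0$, whose kernel $P_+$ carries a $B$-linear operator $h$ of degree $-1$ such that
$$dh+hd=\mathrm{id},\qquad h^2=0,\qquad h(K^{m+1}P)\subset K^mP_+\quad\text{for all }m\ge0 .$$

*Proof.* **Step 1: the contraction.** Let
$$P=B\otimes\Lambda(\overline W\oplus d\overline W)$$
be the tensor product of $B$ with the free contractible cdga on $\overline W$. Give $B$ *weight* $0$, and give the generators $\bar w$ and $d\bar w$ weight $1$. Let $\varepsilon\colon P\to B$ be the projection to weight $0$, so that $P_+$ is the part of positive weight.

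Let $\sigma$ be the derivation of degree $-1$ with
$$\sigma(B)=0,\qquad \sigma(\bar w)=0,\qquad \sigma(d\bar w)=\bar w,$$
and let $L$ be the derivation that multiplies elements of weight $n$ by $n$. Both $d$ and $\sigma$ preserve weight. Checking on generators gives $\sigma^2=0$ and Euler's identity $d\sigma+\sigma d=L$. On $P_+$, define
$$h=L^{-1}\sigma=\sigma L^{-1}.$$
Then $h$ is $B$-linear in the graded sense, $dh+hd=\mathrm{id}$, and $h^2=\sigma h=0$. In particular, $\varepsilon$ is a quasi-isomorphism.

**Step 2: the embedding of $A$.** Let $P_{<k}$ be the sub-cdga generated by $B$, $\overline W_{<k}$ and $d\overline W_{<k}$. Its part of positive weight is stable under $h$. Define a cdga morphism $j\colon A\to P$ extending $\mathrm{id}_B$, by induction on $k$:
$$j(w)=d\bar w+h\,j(dw),\qquad w\in W_k .$$
Inductively, $j(dw)$ is a cocycle in $P_+\cap P_{<k}$. So the formula makes sense, $j(w)\in P_+$, and $d\,j(w)=j(dw)$. Thus $j$ is a cdga morphism with $\varepsilon j=\varphi$.

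Since $j(w)-d\bar w\in P_{<k}$, replacing the generators $d\bar w$ by $j(w)$ is a triangular change of variables. It identifies $P$ with $A\otimes\Lambda\overline W$, and $P_{<k}$ with $B\otimes\Lambda(W_{<k}\oplus\overline W_{<k})$. Dropping $j$ from the notation, we have
$$w=d\bar w+h(dw),\qquad \sigma(w)=\bar w. \tag{1}$$
The first equation gives $d\overline W_k\subset A\otimes\Lambda\overline W_{<k}$. So $P$ is a relative Sullivan model of $\varphi$.

**Step 3: the ideal $KP$ is homogeneous for the weight.** Let $I_k\subset P_+$ be the ideal of $P$ generated by $W_{<k}$, so that $I_0=0$. Assume that $I_k$ is homogeneous, and let $w\in W_k$. By the Leibniz rule and (1),
$$\sigma(dw)=u+z,\qquad u\in B\otimes\overline W,\quad z\in I_k .$$
Here $u$ comes from the terms of $dw$ with exactly one factor from $W_{<k}$, and $z$ from those with at least two. As $u$ has weight $1$, equation (1) becomes
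$$w=(d\bar w+u)+L^{-1}z .$$
The bracket has weight $1$, and $L^{-1}z\in I_k$ because $I_k$ is homogeneous. So $I_{k+1}$ is generated by $I_k$ and elements of weight $1$, and is homogeneous. By induction, $KP=\bigcup_k I_k$ is homogeneous.

It follows that $K^{m+1}P=(KP)^{m+1}$ is homogeneous, hence stable under $L^{-1}$. Since $\sigma$ is a derivation with values in $P_+$,
$$h(K^{m+1}P)\subset\sigma(K^{m+1}P)\subset K^mP_+ .\qquad\blacksquare$$

**Example.** For the diagonal of $S^2$, take $B=\Lambda(a,b)$ with $db=a^2$, and $A=B\otimes\Lambda(x,y)$ with $dx=0$ and $dy=2ax+x^2$. Then (1) reads
$$x=d\bar x,\qquad y=d\bar y+2a\bar x+x\bar x .$$
The element $y$ is not homogeneous for the weight, but the ideal $KP=(x,y)=(d\bar x,\ d\bar y+2a\bar x)$ is.

## 4. Proofs of the theorems

*Proof of Theorem 2.* Take $P$ and $h$ from the Lemma, and let $m\ge1$. In the diagram
$$A/K^m\longrightarrow P/K^mP\longleftarrow P$$
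that defines $J(A/K^m)$, the right arrow is surjective. The left arrow is injective, because $P/K^mP=(A/K^m)\otimes\Lambda\overline W$. So $J(A/K^m)$ is computed by the ordinary pullback, which is the subalgebra
$$E=A+K^mP\ \subset\ P .$$
As graded vector spaces,
$$E=A\oplus(K^m\otimes\Lambda^{\ge1}\overline W),\qquad K^mP_+=K^{m+1}\oplus(K^m\otimes\Lambda^{\ge1}\overline W).$$
Hence the quotient of $E$ by the differential ideal $K^mP_+$ is the $A$-algebra $A/K^{m+1}$.

Now put
$$N=K^{m+1}P+h(K^{m+1}P).$$
By the Lemma,
$$K^{m+1}P\ \subset\ N\ \subset\ K^mP_+\ \subset\ E. \tag{2}$$

- *$N$ is an acyclic subcomplex.* The identities $dh=\mathrm{id}-hd$ and $h^2=0$ show that $N$ is stable under $d$ and $h$. So $h$ contracts $N$.
- *$N$ is an ideal of $E$.* We have $E\subset B+KP$, since $m\ge1$. We have $BN\subset N$, since $h$ is $B$-linear. Finally, $KP\cdot N\subset K^{m+1}P\subset N$ by (2).

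Therefore $E\to E/N$ is a quasi-isomorphism of $A$-algebras. By (2), there are morphisms of $A$-algebras
$$A/K^{m+1}\longrightarrow E/N\longrightarrow E/K^mP_+=A/K^{m+1}, \tag{3}$$
and their composite is the identity. So $A/K^{m+1}$ is a retract of $J(A/K^m)$ in $\operatorname{Ho}(A)$.

We finish by induction, starting from $A/K=B=\Gamma_0$. If $A/K^m$ is a retract of $\Gamma_{m-1}$, then $J(A/K^m)$ is a retract of $J(\Gamma_{m-1})=\Gamma_m$, because $J$ is a functor. Hence $A/K^{m+1}$ is a retract of $\Gamma_m$. $\blacksquare$

*Proof of Theorem 1.* Theorem 2 gives morphisms in both directions between $A/K^{m+1}$ and $\Gamma_m$ in $\operatorname{Ho}(A)$. So, for every $m$, each of (R1), (R2) and (R3) holds for one of these algebras if and only if it holds for the other. By Section 2, this proves parts 1, 2 and 3. $\blacksquare$

As in [C2], the characterisation of higher topological complexity is a special case. If $B$ is any model of $X$ and $\eta\colon\Lambda V\to B$ is a Sullivan model, then
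$$(\mathrm{id},\eta,\dots,\eta)\colon B\otimes(\Lambda V)^{\otimes(n-1)}\to B$$
is an s-model of the diagonal $X\to X^n$. Theorem 1 therefore computes $\mathrm{TC}_n(X_0)$.

## 5. Comparison with the original proof, and credit

Both proofs use the description of Ganea maps as iterated joins. The proof in [C2] then constructs a model of each Ganea space whose augmentation ideal over $B$ has vanishing $(m+1)$-st power. It requires:

- the model category of cdgas over and under $B$, with its homotopy lifting lemma;
- a path-object model of a homotopy pullback, and a subalgebra of it that is shown to be quasi-isomorphic and to have controlled nilpotency;
- Doeraene's comparison lemma [D, Lemma 1.8] and a lifting through a zigzag, to recover the map from $A$;
- a separate fat-wedge argument from [C1] for the opposite inequality.

The present proof uses none of these, and constructs no nilpotent model of a Ganea space. The only join it computes is the subalgebra $A+K^mP$, which already contains $A$. Its quasi-isomorphism to $E/N$ comes from an explicit contraction, and the two inequalities come from the two arrows of (3).

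The tools are classical. The algebra $P$ is a version over $B$ of the acyclic closure of a Sullivan algebra [FHT, §14], and $h$ is the Euler contraction from the Poincaré lemma. Acyclic ideals of $A$ containing $K^{m+1}$ are used in [C1] to obtain upper bounds. The fact that differentiation lowers the power of an ideal by at most one plays a similar role in Herzog and Huneke's proof that powers of graded ideals are Golod [HH]. The new steps here are the use of the homogeneity of $KP$ to control $h$, and the resulting acyclic ideal $N$ in the join.

## References

Statement numbers in [C1] and [C2] refer to the arXiv versions.

[BG] A. K. Bousfield and V. K. A. M. Gugenheim, *On PL de Rham theory and rational homotopy type*, Mem. Amer. Math. Soc. 179 (1976).

[C1] J. G. Carrasquel-Vera, *Computations in rational sectional category*, Bull. Belg. Math. Soc. Simon Stevin 22 (2015); arXiv:1205.4597.

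[C2] J. G. Carrasquel-Vera, *The rational sectional category of certain maps*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017), 805–813; arXiv:1503.07314.

[C3] J. G. Carrasquel-Vera, *Rational methods applied to sectional category and topological complexity*, arXiv:1703.02791.

[Co] O. Cornea, *Cone-length and Lusternik–Schnirelmann category*, Topology 33 (1994), 95–111.

[D] J.-P. Doeraene, *L.S.-category in a model category*, J. Pure Appl. Algebra 84 (1993), 215–261.

[DS] L. Das and B. Singh, *Rational relative sectional category*, arXiv:2604.23395.

[Fa] A. Fassò Velenik, *Relative homotopy invariants of the type of the Lusternik–Schnirelmann category*, doctoral thesis, Freie Universität Berlin, 2002.

[FGKV] L. Fernández Suárez, P. Ghienne, T. Kahl and L. Vandembroucq, *Joins of DGA modules and sectional category*, Algebr. Geom. Topol. 6 (2006), 119–144.

[FH] Y. Félix and S. Halperin, *Rational L.-S. category and its applications*, Trans. Amer. Math. Soc. 273 (1982), 1–38.

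[FHT] Y. Félix, S. Halperin and J.-C. Thomas, *Rational Homotopy Theory*, Graduate Texts in Mathematics 205, Springer, 2001.

[HH] J. Herzog and C. Huneke, *Ordinary and symbolic powers are Golod*, Adv. Math. 246 (2013), 89–99; arXiv:1212.6579.

[JMP] B. Jessup, A. Murillo and P.-E. Parent, *Rational topological complexity*, Algebr. Geom. Topol. 12 (2012), 1789–1801.

[S] A. S. Schwarz, *The genus of a fiber space*, Amer. Math. Soc. Transl. (2) 55 (1966), 49–140.
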